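\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainlemma}[theorem]{Main Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sou}{\mathbb{S}}
\newcommand{\Aro}{\mathbb{A}}
\newcommand{\Baire}{\mathcal{B}_1(\RR)}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\imp}{\Rightarrow}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\suc}{\operatorname{succ}}
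\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title{Chains of Baire class 1 functions and\\ $(\om+\om^*)$-branching partition trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elekes and Stepr\=ans proved that a linear order with a special binary
partition tree is isomorphic to a chain of Baire class 1 functions. We
find the exact form of their theorem: a linear order is isomorphic to
such a chain iff it has an $\RR$-special partition tree in which the
immediate successors of every node are ordered like a subset of
$\om+\om^*$. No other order type can take the place of $\om+\om^*$. We
deduce that a countable union of embeddable orders is embeddable, which
answers a question of Elekes and Vidny\'anszky.

We also show that the embeddability of all Aronszajn lines is strictly
stronger than Souslin's Hypothesis and strictly weaker than the
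specialness of all Aronszajn trees. In fact, the characterisation of
embeddable orders of size less than continuum obtained by Elekes and
Stepr\=ans from Martin's Axiom can hold with $2^\om=\om_2$ in the
presence of a non-special Aronszajn line.
\end{abstract}

\insert\footins{\footnotesize{MSC codes: Primary 26A21, 03E04; Secondary
03E35, 06A05}}
\insert\footins{\footnotesize{Key Words: Baire class 1, linear order,
partition tree, Aronszajn line, special tree, proper forcing}}

\section*{Introduction}

\begin{definition}
For partial orders $P$ and $P'$ we write $P\emb P'$ if there is a strictly
increasing map from $P$ to $P'$. A tree with $\TT\emb P'$ is called
\textbf{$P'$-special}, and \textbf{special} means $\QQ$-special. A linear
order is \textbf{short} if it contains neither $\om_1$ nor its reverse
$\om_1^*$.
\end{definition}

Let $\Baire$ consist of the pointwise limits of sequences of continuous
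real functions, where $f<g$ means that $f\le g$ everywhere and $f\ne g$.
We call a linear order $\LL$ \textbf{embeddable} if $\LL\emb\Baire$. The
subject goes back to a problem of Laczkovich.

\begin{problem}\label{p:L}
Which linear orders are embeddable?
\end{problem}

Embeddable orders are short by a theorem of Kuratowski
\cite[24.III]{Kur}, and Komj\'ath \cite{Ko} proved that no Souslin line is
embeddable. Elekes and Stepr\=ans \cite{ES} showed that every linear order
with an $\RR$-special binary partition tree is embeddable. They concluded
that special Aronszajn lines are embeddable and that, under Martin's
Axiom, so are all short orders of size less than $2^\om$. They also
constructed in $ZFC$ a short order that is not embeddable.

Later Elekes and Vidny\'anszky \cite{EV} solved Problem \ref{p:L} by
producing a universal embeddable order. It consists of the strictly
decreasing transfinite sequences in $[0,1]$ that end with $0$, under the
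alternating lexicographical ordering. Among their applications, every
embeddable order can be represented by characteristic functions, and the
completion of an embeddable order need not be embeddable. Their criterion
compares $\LL$ with another order, and it leaves room for one in terms of
the intervals of $\LL$ itself.

\begin{question}\label{q:tree}
Is embeddability equivalent to the existence of a special partition tree
of some kind?
\end{question}

Elekes \cite{El} calls $\LL$ a \emph{blend} of the orders $\LL_n$
$(n\in\om)$ if it can be partitioned into copies of them. He proved that
blends of embeddable orders are embeddable, assuming that duplication and
completion preserve embeddability. This assumption is refuted in
\cite{EV}, where the following is left as an open problem.

\begin{question}\label{q:blend}
Is every blend of embeddable orders embeddable?
\end{question}

Finally, \cite{ES} and \cite{Ko} yield the implications
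\[
\begin{array}{c}\text{all Aronszajn trees}\\ \text{are special}\end{array}
\imp
\begin{array}{c}\text{all Aronszajn lines}\\ \text{are embeddable}\end{array}
\imp
\begin{array}{c}\text{there is no}\\ \text{Souslin line.}\end{array}
\]

\begin{question}\label{q:rev}
Can either implication be reversed? Does the embeddability of all short
orders of size $\om_1$ imply that all Aronszajn trees are special?
\end{question}

We answer all three questions. Throughout the paper
\[
\theta=\om+\om^*.
\]
In Section \ref{s:ML} we extend the main lemma of \cite{ES} to partition
trees whose nodes split in type at most $\theta$. In Section \ref{s:char}
we prove the converse. Thus \emph{a linear order is embeddable iff it has
an $\RR$-special $\theta$-partition tree} (Theorem \ref{t:main}), and
$\theta$ is the only order type for which this is true (Theorem
\ref{t:unique}). The proof is independent of \cite{EV} and needs nothing
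about Baire class 1 functions beyond Baire's classical theorems. Section
\ref{s:con} gives a positive answer to Question \ref{q:blend}. In Section
\ref{s:forcing} we answer all parts of Question \ref{q:rev} in the
negative by forcing. Section \ref{s:open} lists two questions that remain.

We refer to \cite{Ke} for descriptive set theory, to \cite{To} for trees
and lines, and to \cite{Ab} for proper forcing. An \emph{interval} is any
convex subset of a linear order, possibly empty. For an interval $I$ and
$x\in I$, the parts of $I$ strictly below and strictly above $x$ are
$I_{<x}$ and $I_{>x}$. Disjoint nonempty intervals are ordered from left
to right. We write $\Delta^0_2$ for the family of subsets of $\RR$ that
are both $F_\sigma$ and $G_\delta$, ordered by inclusion. The
characteristic functions of these sets belong to $\Baire$. A tree is
special iff it is a countable union of antichains. All linear orders
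considered are nonempty.

\section{The main lemma}\label{s:ML}

A \emph{partition tree} of $\LL$ is a family $\TT$ of nonempty intervals,
ordered by reverse inclusion and built as follows. The root is $\LL$.
Every node $I$ with at least two points is partitioned into at least two
intervals, which form the set $\suc(I)$ of its immediate successors. The
nodes on a limit level $\lambda$ are the nonempty sets of the form
$\bigcap_{\al<\lambda}I_\al$ with $I_\al$ on level $\al$. A
\emph{successor node} is a node on a successor level.

Any two nodes are nested or disjoint. The nodes containing a point $x$
form a strictly decreasing sequence that ends with $\{x\}$. Since this
sequence is continuous at limits, every nonempty subset of $\LL$ is
contained in a smallest node.

\begin{definition}
Let $\tau$ be an order type. A partition tree $\TT$ is a
\textbf{$\tau$-partition tree} if $\suc(I)$, ordered from left to right,
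embeds into $\tau$ for every $I\in\TT$.
\end{definition}

The binary trees of \cite{ES} are the case $\tau=2$. Note that a linear
order embeds into $\theta$ iff each of its points has finitely many points
on at least one side.

Suppose that $\TT$ is countably branching and $\rho\colon\TT\to\RR$ is
strictly increasing. Then we can pick rationals $q_J$, for the successor
nodes $J$, such that
\begin{equation}\label{e:q}
\rho(I)<q_J<\rho(J)\quad\text{for } J\in\suc(I),
\end{equation}
and different members of $\suc(I)$ receive different rationals. Distinct
nodes with the same rational are disjoint.

The compact sets in the next proof are essentially those of
\cite[Section 2]{ES}. The new point is the choice of the sets $B_J$.

\begin{mainlemma}\label{ML}
If $\LL$ has an $\RR$-special $\theta$-partition tree, then
$\LL\emb\Delta^0_2$.
\end{mainlemma}

\begin{proof}
Let $\TT$ be the tree and fix $\rho$ and $q_J$ as above. Identify
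$\mathcal P(\QQ)$, with the product topology, with the Cantor set in
$\RR$. For $I\in\TT$ put
\begin{align*}
Q_I&=\{q_J\colon J\supseteq I\text{ is a successor node}\},\\
K_I&=\{S\subseteq\QQ\colon S\cap(-\infty,\rho(I))=Q_I\}.
\end{align*}
The set $K_I$ is compact and nonempty. If $I'\subseteq I$ then
$Q_{I'}\cap(-\infty,\rho(I))=Q_I$ by \eqref{e:q}, so
$K_{I'}\subseteq K_I$. If $J,J'\in\suc(I)$ are distinct and
$\rho(J)\le\rho(J')$, then $q_J<\rho(J')$ and
$q_J\in Q_J\setminus Q_{J'}$, so $K_J\cap K_{J'}=\emptyset$.

For $J\in\suc(I)$ define, with $J'$ ranging over $\suc(I)$,
\[
B_J=\begin{cases}
\bigcup_{J'<J}K_{J'}&\text{if there are finitely many }J'<J,\\[2pt]
K_I\setminus\bigcup_{J'\ge J}K_{J'}&\text{otherwise.}
\end{cases}
\]
As $\suc(I)\emb\theta$, the union is finite in the second case as well.
Hence $B_J\in\Delta^0_2$. The nodes falling under the first case form an
initial segment of $\suc(I)$, and it follows that
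\begin{equation}\label{e:B}
B_J\subseteq K_I\setminus K_J,\qquad
B_J\cup K_J\subseteq B_{J'}\ \text{ for } J<J' \text{ in }\suc(I).
\end{equation}
For $x\in\LL$ let
\[
A^x=\bigcup\{B_J\colon J\text{ is a successor node and }x\in J\}.
\]

First we check that $A^x\in\Delta^0_2$. Let $(I_\al)_{\al\le\xi}$ list the
nodes containing $x$ and write $K_\al=K_{I_\al}$. Since $\rho$ is strictly
increasing, $\xi<\om_1$. The sets
\[
\RR\setminus K_0,\qquad K_\al\setminus K_{\al+1}\ (\al<\xi),\qquad
\Big(\bigcap_{\al<\lambda}K_\al\Big)\setminus K_\lambda\ (\lambda\le\xi
\text{ limit}),\qquad K_\xi
\]
form a countable partition of $\RR$ into $\Delta^0_2$ sets. By
\eqref{e:B}, $A^x$ meets $K_\al\setminus K_{\al+1}$ in $B_{I_{\al+1}}$ and
misses all the other parts. So both $A^x$ and its complement are
$F_\sigma$. We also see that $A^x\cap K_{\{x\}}=\emptyset$.

Now let $x<y$, and let $I$ be the smallest node containing both. Then
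$x\in J$ and $y\in J'$ for some $J<J'$ in $\suc(I)$. Successor nodes
containing $I$ contribute the same sets to $A^x$ and $A^y$. The rest of
$A^x$ lies in $B_J\cup K_J\subseteq B_{J'}\subseteq A^y$. Thus
$A^x\subseteq A^y$, and the inclusion is proper because
$\emptyset\neq K_{\{x\}}\subseteq K_J\subseteq A^y$.
\end{proof}

\section{Gauges and special partition trees}\label{s:char}

The converse of the Main Lemma passes through the following notion.
Monotone functions of intervals, with a different decay condition, have
been used in renorming theory \cite{HJNR}.

\begin{definition}
A \textbf{gauge} on $\LL$ is a function $\mu$ from the intervals of $\LL$
to $[0,1]$ such that $I\subseteq I'$ implies $\mu(I)\le\mu(I')$, and
\[
\min\{\mu(I_{<x}),\mu(I_{>x})\}<\mu(I)
\]
for every interval $I$ and every $x\in I$.
\end{definition}

\begin{lemma}\label{l:short}
A linear order with a gauge is short.
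\end{lemma}

\begin{proof}
By symmetry it suffices to rule out an increasing sequence
$(x_\al)_{\al<\om_1}$. Let $m(\al,\beta)$ be the gauge of the open
interval $(x_\al,x_\beta)$. Monotone $\om_1$-sequences of reals are
eventually constant. So $m(\al,\beta)$ has an eventual value $m(\al)$ as
$\beta$ grows, and the nonincreasing sequence $m(\al)$ has an eventual
value $m$. We can therefore choose $\al<\beta<\gamma$ with
$m(\al,\beta)=m(\beta,\gamma)=m(\al,\gamma)=m$. The definition of a gauge
fails for $I=(x_\al,x_\gamma)$ and $x=x_\beta$.
\end{proof}

\begin{lemma}\label{l:cut}
Let $I$ be a short linear order, $I^-$ an initial segment of it, and
$I^+=I\setminus I^-$. Then $I$ can be partitioned into intervals, ordered
like a subset of $\theta$, each of which is a singleton, or lies in
$I_{<x}$ for some $x\in I^-$, or lies in $I_{>x}$ for some $x\in I^+$.
\end{lemma}

\begin{proof}
If $I^-$ has a largest element $x$, split it into $I_{<x}$ and $\{x\}$. If
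it is nonempty and has none, take a cofinal sequence $x_0<x_1<\cdots$ in
$I^-$ and use $I_{<x_0},[x_0,x_1),[x_1,x_2),\dots$. Treat $I^+$
symmetrically and discard empty sets.
\end{proof}

The equivalence of (1) and (4) below is due to Elekes and Vidny\'anszky
\cite{EV}. The new conditions are (2) and (3).

\begin{theorem}\label{t:main}
For a linear order $\LL$ the following are equivalent.
\begin{enumerate}[(1)]
\item $\LL\emb\Baire$.
\item $\LL$ has a gauge.
\item $\LL$ has an $\RR$-special $\theta$-partition tree.
\item $\LL\emb\Delta^0_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\imp$ (2): Assume $\LL\subseteq\Baire$. Consider the triples
$(U,a,b)$, where $a<b$ are rationals and $U$ belongs to a fixed countable
base of $\RR$. Say that an interval $I$ of $\LL$ \emph{crosses} $(U,a,b)$
if there are $f,g\in I$ and $z\in U$ with $f(z)<a<b<g(z)$. Enumerate the
triples as $e_2,e_3,\dots$, put $\mu(\emptyset)=0$, and for
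$I\ne\emptyset$ put
\[
\mu(I)=\tfrac12+\sum\{2^{-n}\colon I\text{ crosses }e_n\}.
\]
This function is monotone. Let $h\in I$. If $I=\{h\}$, the required
inequality is clear. Otherwise there are rationals $a<b$ for which
\[
D=\{z\in\RR\colon f(z)<a<b<g(z)\text{ for some }f,g\in I\}
\]
is nonempty. By Baire's theorem \cite[24.15]{Ke}, $h\rest\overline D$ has
a point of continuity. So there is a basic open set $U$ meeting $D$ such
that the oscillation of $h$ on $U\cap D$ is less than $b-a$. Then $I$
crosses $(U,a,b)$, and either $h\le b$ on $U\cap D$ or $h\ge a$ on
$U\cap D$.

In the first case $I_{<h}$ does not cross $(U,a,b)$, since a witness $z$
would lie in $U\cap D$ and satisfy $b<g(z)\le h(z)$. Hence
$\mu(I_{<h})<\mu(I)$. In the second case $\mu(I_{>h})<\mu(I)$ for the same
reason.

(2) $\imp$ (3): Let $\mu$ be a gauge. By Lemma \ref{l:short}, $\LL$ is
short. For an interval $I$ with at least two points,
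\[
I^-=\{x\in I\colon\mu(I_{<x})<\mu(I)\}
\]
is an initial segment of $I$, and $\mu(I_{>x})<\mu(I)$ for every
$x\in I\setminus I^-$. Lemma \ref{l:cut} partitions $I$, in type at most
$\theta$, into intervals each of which is a singleton or has smaller gauge
than $I$. In particular there are at least two parts. Build a partition
tree by splitting every node in this way. The function equal to $1$ on
singletons and to $-\mu$ on the other nodes is strictly increasing.

(3) $\imp$ (4): This is Main Lemma \ref{ML}.

(4) $\imp$ (1): Pass to characteristic functions.
\end{proof}

\begin{remark}
The proofs are unchanged if the domain $\RR$ is replaced by any
uncountable Polish space.

An $\RR$-special binary partition tree is in fact special. Indeed, we may
take $\rho$ bounded, give each splitting node $I$ a rational value between
$\rho(I)$ and the values of its two successors, and give the singletons
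one large value. So the criterion of \cite{ES} applies exactly to the
orders with a special binary partition tree.
\end{remark}

\begin{theorem}\label{t:unique}
Let $\tau$ be an order type different from $\theta$.
\begin{enumerate}[(a)]
\item If $\tau\not\emb\theta$, then some linear order with an
$\RR$-special $\tau$-partition tree is not embeddable.
\item If $\tau\emb\theta$, then some embeddable linear order has no
$\RR$-special $\tau$-partition tree.
\end{enumerate}
\end{theorem}

\begin{proof}
Take distinct letters $c$ and $a_n,b_n$ $(n\in\om)$, and let $a_n$ and
$b_n$ \emph{cost} $2^{-n}$. Let $\Sigma$ be the set of transfinite
sequences $s$ of letters $a_n,b_n$ whose total cost $\|s\|$ is finite.
Given a linear ordering $\sigma$ of all the letters, order
$\LL_\sigma=\{s\cat c\colon s\in\Sigma\}$ lexicographically. Let $N_s$ be
the interval of all points extending $s$. The sets $N_s$ and the
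singletons form a $\sigma$-partition tree of $\LL_\sigma$. It is
$\RR$-special: send $N_s$ to $\arctan\|s\|$ and the singletons to $2$.

We claim that no function $m\colon\Sigma\to[0,1]$ that is nonincreasing
under extension has the following property.
\begin{quote}
$(*)$ For every $s\in\Sigma$ there is $\varepsilon>0$ such that
$m(s\cat d)\le m(s)-\varepsilon$ for infinitely many letters $d$.
\end{quote}
Otherwise, in the manner of Kurepa's argument for $\sigma\QQ$ (see
\cite{To}), we construct sequences $s_\al\in\Sigma$ of length $\al<\om_1$,
extending one another, with $\|s_\al\|+m(s_\al)\le1$. At a successor step
append a letter from $(*)$ that costs less than $\varepsilon$. At a limit
$\lambda$ take the union. Then
$\|s_\lambda\|=\sup_{\al<\lambda}\|s_\al\|\le1$, and
$\|s_\al\|+m(s_\lambda)\le1$ for all $\al<\lambda$, so the inequality
persists. But now $\|s_\al\|$ is a strictly increasing $\om_1$-sequence of
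reals. This proves the claim.

(a) Some point of $\tau$ has infinitely many points on both sides. So we
can choose $\sigma\emb\tau$ in which $a_n<c<b_n$ for all $n$. If $\mu$
were a gauge on $\LL_\sigma$, then $m(s)=\mu(N_s)$ would satisfy $(*)$, as
one sees by taking $I=N_s$ and $x=s\cat c$. By Theorem \ref{t:main},
$\LL_\sigma$ is not embeddable.

(b) Let $\sigma$ be $c<a_0<a_1<\dots<b_1<b_0$. It has type $\theta$, so
$\LL_\sigma$ is embeddable. Suppose that $\TT$ is a $\tau$-partition tree
of $\LL_\sigma$ and $\rho\colon\TT\to[0,1]$ is strictly increasing. Let
$I_s$ be the smallest node containing $N_s$, and put $m(s)=1-\rho(I_s)$.

A suborder of $\theta$ not isomorphic to $\theta$ is well ordered or
reverse well ordered. If $\tau$ is well ordered, let $J$ be the leftmost
member of $\suc(I_s)$ that meets one of the intervals $N_{s\cat b_n}$.
Then $N_{s\cat b_j}\subseteq J$ for all large $j$, and so
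$m(s\cat b_j)\le1-\rho(J)<m(s)$. Thus $(*)$ holds, a contradiction. If
$\tau$ is reverse well ordered, use the letters $a_n$ instead.
\end{proof}

\section{Consequences for blends and Aronszajn lines}\label{s:con}

Gauges, unlike embeddings, extend at once from a suborder to the whole
order. This answers Question \ref{q:blend}.

\begin{theorem}\label{t:blend}
A linear order that is a union of countably many embeddable suborders is
embeddable.
\end{theorem}

\begin{proof}
Let $\LL=\bigcup_{n\ge1}\LL_n$ and let $\mu_n$ be a gauge on $\LL_n$. For
an interval $I$ of $\LL$ put
\[
\mu(I)=\sum_{n\ge1}2^{-n}\mu_n(I\cap\LL_n).
\]
Every term is monotone in $I$. If $x\in I\cap\LL_n$, then the $n$th term
strictly decreases when $I$ is replaced by a suitable one of $I_{<x}$ and
$I_{>x}$. So $\mu$ is a gauge, and Theorem \ref{t:main} applies.
\end{proof}

As in \cite{ES}, an Aronszajn line is \emph{special} if it has a special
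binary partition tree. For a node $s$ of a tree $\Sou$ let
$N_s=\{t\in\Sou\colon t\ge s\}$. We record a standard observation.

\begin{lemma}\label{l:special}
Let an Aronszajn tree $\Sou$ be linearly ordered so that every $N_s$ is an
interval. If this linear order has a special binary partition tree, then
$\Sou$ is special.
\end{lemma}

\begin{proof}
Let $\rho\colon\TT\to\QQ$ be strictly increasing on such a partition tree.
The maximal nodes of $\Sou$ form an antichain and may be ignored. For any
other $s$, let $I_s$ be the smallest node of $\TT$ containing $N_s$. Then
$N_s$ meets both successors of $I_s$. Two disjoint intervals cannot both
do so, hence each set $\{s\colon I_s=I\}$ is a chain of $\Sou$ and is
countable. Choose $n(s)\in\om$ injectively on each of these sets. If
$s<t$ then either $I_s=I_t$ or $\rho(I_s)<\rho(I_t)$. So
$s\mapsto(\rho(I_s),n(s))$ partitions the nonmaximal nodes into countably
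many antichains.
\end{proof}

\begin{theorem}\label{t:aron}
If $\Sou\subseteq\om^{<\om_1}$ is a downward closed $\RR$-special tree,
then its lexicographical ordering is embeddable. In particular,
$\diamondsuit$ implies that there is an embeddable non-special Aronszajn
line.
\end{theorem}

\begin{proof}
The sets $N_s$ and the singletons form an $\om$-partition tree. It is
$\RR$-special: use a bounded strictly increasing function on $\Sou$, and
give the singletons a larger value. So Theorem \ref{t:main} applies. Under
$\diamondsuit$ the tree $\Sou$ can be taken Aronszajn and non-special, by
a theorem of Baumgartner (see \cite{De}). Its lexicographical ordering is
an Aronszajn line \cite{To}, which is not special by Lemma
\ref{l:special}.
\end{proof}

\section{Answer to Question \ref{q:rev}}\label{s:forcing}

\begin{theorem}\label{t:forcing}
If $ZFC$ is consistent, then each of the following is consistent with
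$ZFC+2^\om=\om_2$.
\begin{enumerate}[(a)]
\item Every short linear order of size less than $2^\om$ is embeddable,
but there are a non-special Aronszajn tree and a non-special Aronszajn
line.
\item There is no Souslin line, but some Aronszajn line is not embeddable.
\end{enumerate}
\end{theorem}

The two models are built together. Fix $k\in\{1,2\}$, and let
$\tau_1=\theta$ and $\tau_2=\QQ$. We shall give every short order of size
$\om_1$ an $\RR$-special $\tau_k$-partition tree, while keeping any $k$
nodes of a ground model Souslin tree generic over a countable model.

Shelah \cite[Chapter IX]{Sh} obtained Souslin's Hypothesis together with a
non-special Aronszajn tree. The preservation of generic nodes used below
is a variant of the method of that work and of \cite{AS2,Sc,Kr}. Our poset
combines the finite segments of \cite{AS1} with the finite colourings of
\cite{BM}. The new ingredient is the use of an ultrafilter to decide where
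each interval should be cut.

\begin{lemma}\label{l:SH}
Suppose that $\LL$ has an $\RR$-special countably branching partition
tree. Then $\LL$ is short. If $\LL$ is also densely ordered and ccc, then
it is separable.
\end{lemma}

\begin{proof}
Given a strictly monotone $\om_1$-sequence, induction shows that on every
countable level some node contains a tail of it. These nodes form an
uncountable chain, which is impossible.

Let $\LL$ be dense and ccc. Each rational in \eqref{e:q} is used by only
countably many nodes with at least two points. So there are countably many
such successor nodes, and the tree has countable height. Every level has
countably many nodes with at least two points, hence there are countably
many successor nodes altogether. If $x<z<y$, then the first node
containing $z$ but neither $x$ nor $y$ is a successor node inside $(x,y)$.
Picking a point from each successor node, we obtain a countable dense set.
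\end{proof}

\subsection*{The poset}

Assume $CH$, and let $\LL=(\om_1,\prec)$ be short. The word interval
refers to $\prec$. Sets of ordinals of the form
$[\al,\beta]=\{\gamma\colon\al\le\gamma\le\beta\}$, where
$\al\le\beta<\om_1$, are called \emph{segments}.

Say that $\gamma<\om_1$ \emph{supports} an interval $J$ if $J\cap\gamma$
is cofinal and coinitial in $J$. In this case every interval disjoint from
$\gamma$ is either contained in $J$ or disjoint from $J$. Since $\LL$ is
short, each interval is supported by all sufficiently large $\gamma$. In
particular there are only $\om_1$ intervals.

An \emph{$\al$-block} is a maximal interval disjoint from $\al$. Thus
$x,y\ge\al$ are in the same $\al$-block iff no $\gamma<\al$ lies
$\prec$-between them. An \emph{$\al$-pattern} is a partition of
$\om_1\setminus\al$ into intervals, called \emph{pieces}, such that all
but countably many $\al$-blocks are pieces, and the pieces within each
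$\al$-block are ordered like a subset of $\tau_k$. By $CH$ we can list the
$\al$-patterns as $\pi_{\al\beta}$ $(\al\le\beta<\om_1)$, with each one
occurring uncountably often. Let $\mathcal J_{\al\beta}$ be the countable
set of those pieces of $\pi_{\al\beta}$ whose $\al$-block meets
$[\al,\beta]$.

\begin{definition}
A condition of $\PP(\LL)$ is a pair $p=(E_p,c_p)$ such that
\begin{enumerate}[(i)]
\item $E_p$ is a finite set of pairwise disjoint segments;
\item $c_p$ is a finite function into $\om$, defined on some pairs
$(\al,J)$ with $[\al,\beta]\in E_p$ and $J\in\mathcal J_{\al\beta}$;
\item if $(\al,J)\ne(\al',J')$ and $c_p(\al,J)=c_p(\al',J')$, then
$J\cap J'=\emptyset$.
\end{enumerate}
A condition is stronger than another if it extends it in both coordinates.
\end{definition}

Clearly $|\PP(\LL)|=\om_1$.

\begin{lemma}\label{l:adds}
$\PP(\LL)$ adds a real and an $\RR$-special $\tau_k$-partition tree of
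$\LL$.
\end{lemma}

\begin{proof}
Any uncovered ordinal can be added as a one-point segment, and any
eligible pair can be given a new colour. So a generic filter yields a
partition $E$ of the underlying set of $\LL$ into segments, and a
colouring $c$, satisfying (iii), of all pairs $(\al,J)$ with
$[\al,\beta]\in E$ and $J\in\mathcal J_{\al\beta}$.

Given a condition, take $\gamma$ above its segments and add the segment
$\{\gamma+\om\}$. The resulting condition forces that the set of $n$ for
which $\gamma+n$ is a left endpoint in $E$ is a new real.

To build the tree, fix injections
$e_\al\colon[\al,\beta]\to\om\setminus\{0\}$ for $[\al,\beta]\in E$. Let
$I$ be a node with at least two points. Let $x_I$ be the least ordinal in
$I$, and let $x_I\in[\al,\beta]\in E$. Then $I$ lies in an $\al$-block
that meets $[\al,\beta]$. If $I$ meets more than one piece of
$\pi_{\al\beta}$, split it into its nonempty intersections with the
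pieces, and put $n_I=0$. Otherwise split it into the nonempty sets among
$I_{\prec x_I}$, $\{x_I\}$, $I_{\succ x_I}$, and put $n_I=e_\al(x_I)$.
This defines a $\tau_k$-partition tree. Each $I'\in\suc(I)$ lies in a
unique $J\in\mathcal J_{\al\beta}$, and we give $I'$ the label
$(c(\al,J),n_I)$.

Suppose that successor nodes $I'_1\supsetneq I'_2$, with immediate
predecessors $I_1$ and $I_2$, have the same label. By (iii), both labels
come from the same pair $(\al,J)$. As $I_2\subseteq I'_1\subseteq J$, we
have $n_{I_2}\neq0$. Hence $n_{I_1}=n_{I_2}$ gives
$x_{I_1}=x_{I_2}\in I_1'$. But then $I_1'=\{x_{I_1}\}$, which is absurd.

So the labels along a chain are distinct. Rename the labels as natural
numbers, and let $\rho(I)$ be the sum of $2^{-n}$ over the labels $n$ of
the successor nodes containing $I$. Then $\rho$ is strictly increasing.
\end{proof}

A partition tree remains a partition tree in every further extension,
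because a nonempty intersection along a branch is determined by any one of
its points.

\subsection*{Preserving free nodes}

Let $\Sou$ be a tree of height $\om_1$ with countable levels. Below, $M$
is a countable elementary submodel of some large $H(\chi)$ with
$\Sou\in M$, and $\delta=M\cap\om_1$. The nodes in $M$ are exactly those
of height less than $\delta$.

\begin{definition}
A node $u\in\Sou$ of height at least $\delta$ is \textbf{free over $M$} if
every $Y\subseteq\Sou$ in $M$ that contains a node $\le u$ contains such a
node of height less than $\delta$.
\end{definition}

Passing to the minimal elements of $Y$, we see that it is enough to check
this for antichains. Thus $u$ is free iff no antichain in $M$ contains a
node $v\le u$ with $\hgt(v)\ge\delta$. If $\Sou$ is a Souslin tree, then
every node of height at least $\delta$ is free.

\begin{lemma}\label{l:step}
Suppose that $M$ contains $\LL$ and the list of patterns, that
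$u_1,\dots,u_k$ are free over $M$, and that $p\in\PP(\LL)\cap M$. Then
some $(M,\PP(\LL))$-generic $q\le p$ forces that $u_1,\dots,u_k$ are free
over $M[\dot G]$. In particular, $\PP(\LL)$ is proper.
\end{lemma}

\begin{proof}
Let $u$ be one of the $u_i$, and let $t\le u$ have height $\delta$.

\smallskip
\emph{Step 1: an ultrafilter.}
If $t\in Y\subseteq\Sou$ and $Y\in M$, then $Y\cap N_u$ is uncountable.
Otherwise freeness, applied to $\{s\colon Y\cap N_s\text{ is
countable}\}$, gives $s<t$ with $Y\cap N_s$ countable. This set belongs to
$M$, so it is contained in $M$; yet it contains $t$.

Hence there is an ultrafilter $\mathcal U$ on $\Sou$ containing $N_u$, all
co-countable sets, and all $Y\subseteq\Sou$ with $t\in Y\in M$. ``Almost
all'' refers to $\mathcal U$.

\smallskip
\emph{Step 2: a pattern.}
Let $H$ be the countable set of functions $h\colon\Sou\to\om_1$ in $M$
such that $h(s)\ge\hgt(s)$ for all $s$. For $h\in H$ consider the initial
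segment
\[
D_h=\{x\in\LL\colon x\prec h(s)\text{ for almost all }s\}.
\]
Each value is taken by $h$ only countably often. So if $x\notin D_h$, then
$h(s)\prec x$ for almost all $s$.

If $h(t)$ and $h'(t)$ are in the same $\delta$-block, then $D_h=D_{h'}$.
Indeed, the set of $s$ for which $h(s)$ and $h'(s)$ are in the same
$\hgt(s)$-block belongs to $M$ and contains $t$, so it is in $\mathcal U$.
On the other hand, for $x\in D_h\setminus D_{h'}$ almost all $s$ would
satisfy $h'(s)\prec x\prec h(s)$ and $x<\hgt(s)$.

Partition each $\delta$-block $B$ that contains some $h(t)$ by Lemma
\ref{l:cut}, with $B^-=B\cap D_h$. By the previous paragraph $B^-$ does
not depend on the choice of $h$. Leave the other $\delta$-blocks whole. We
obtain a $\delta$-pattern $\pi$, and we claim that
\begin{equation}\label{e:avoid}
\text{for all }h\in H\text{ and }J\in\pi,\quad h(s)\notin J
\text{ for almost all }s.
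\end{equation}
Let $B$ be the block containing $J$. If $h(t)\in B$, then $J$ is a
singleton, or lies to the left of a point of $D_h$, or lies to the right
of a point outside $D_h$. In each case the claim follows. If
$h(t)\notin B$, some $\gamma<\delta$ lies $\prec$-between $h(t)$ and $B$.
As $\gamma\in M$, the point $h(s)$ is on the same side of $\gamma$ as
$h(t)$ for almost all $s$. This proves \eqref{e:avoid}.

If $k=2$, carry out Steps 1 and 2 for both $u_1$ and $u_2$, and let $\pi$
be the common refinement of the two patterns. It is a $\delta$-pattern
because $\tau_2=\QQ$, and it satisfies \eqref{e:avoid} for both
ultrafilters.

Choose $\beta\geq\delta$ such that $\pi_{\delta\beta}=\pi$ and $\beta$
supports the countably many pieces of $\pi$ that are not blocks. Then
every nonempty interval disjoint from $\beta$ lies in a piece of $\pi$.
Put
\[
q=(E_p\cup\{[\delta,\beta]\},\,c_p).
\]

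\smallskip
\emph{Step 3: antichains.}
Let $u,t,\mathcal U$ again correspond to one of the $u_i$. Let
$\dot A\in M$ be a name forced to be an antichain of $\Sou$. Suppose,
towards a contradiction, that $r\le q$ forces $v\in\dot A$, where
$t\le v\le u$.

If $\gamma$ is a left endpoint in a condition $r'$, let $r'\rest\gamma$
consist of the segments of $r'$ below $\gamma$ and the colours of the
pairs $(\al,J)$ with $\al<\gamma$. Then $r_0=r\rest\delta\in M$, since
$\mathcal J_{\al\beta'}\subseteq M$ for $\al\le\beta'<\delta$. Let
$J_0,\dots,J_{n-1}$ be the second coordinates of the $n$ remaining pairs
coloured by $r$. Each $J_i$ is a piece of $\pi$ or is disjoint from
$\beta$. In either case it lies in a piece of $\pi$.

Let $Y$ be the set of $s\in\Sou$ for which there is a condition $r_s$ with
the following properties:
\begin{itemize}
\item $\hgt(s)$ is a left endpoint in $r_s$, and $r_s\rest\hgt(s)=r_0$;
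\item $r_s$ colours exactly $n$ further pairs, say with second coordinates
$J^s_0,\dots,J^s_{n-1}$;
\item $r_s$ forces that $\dot A$ contains a node $\ge s$.
\end{itemize}
Then $Y\in M$, and $r$ witnesses that $t\in Y$. Choose the maps
$s\mapsto r_s$ and $s\mapsto J^s_j$ in $M$. Let $h_j(s)$ be the least
ordinal in $J^s_j$ for $s\in Y$, and let $h_j(s)=\hgt(s)$ otherwise. As
$J_j^s$ is disjoint from $\hgt(s)$, we have $h_j\in H$.

By Step 1 and \eqref{e:avoid} there is $s\in Y$ such that $s>u$, the
ordinal $\hgt(s)$ is above all segments of $r$ and supports every $J_i$,
and $h_j(s)\notin J_i$ for all $i,j<n$. The interval $J^s_j$ is disjoint
from $\hgt(s)$ and is not contained in $J_i$, so
$J^s_j\cap J_i=\emptyset$. Therefore the coordinatewise union of $r$ and
$r_s$ is a condition. It forces that $\dot A$ contains both $v$ and a node
$\ge s>v$, a contradiction.

\smallskip
\emph{Step 4: genericity.}
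Let $G\ni q$ be generic. By Step 3, no antichain in $M[G]$ contains a node
$\le u_i$ of height at least $\delta$. In particular the $\delta$th level
of $\Sou$ is not in $M[G]$, so $\delta\notin M[G]$. If
$\gamma\in M[G]\cap\om_1^V$, then $M[G]$ contains a surjection from $\om$
onto $\gamma+1$, so $\gamma+1\subseteq M[G]$. It follows that
$M[G]\cap\om_1^V=\delta$. Since $|\PP(\LL)|=\om_1$, this means that $q$ is
$(M,\PP(\LL))$-generic. Moreover, the $u_i$ are free over $M[G]$.

For properness, apply what we have proved to the tree $\Sou=\om_1$, in
which $\delta$ is always free.
\end{proof}

\subsection*{The iteration}

Start with a model of $GCH$ and $\diamondsuit$. Fix a downward closed
Souslin tree $\Sou\subseteq2^{<\om_1}$ in which every node has two
immediate successors. Let $\Aro$ be the set $\Sou$, linearly ordered so
that
\[
N_{s\cat0}\prec s\prec N_{s\cat1}\qquad(s\in\Sou).
\]
Every $N_s$ is an interval of $\Aro$. As with any lexicographical
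ordering, $\Aro$ is an Aronszajn line as long as $\Sou$ is an Aronszajn
tree \cite{To}. Conversely, an uncountable branch of $\Sou$ would contain
a monotone $\om_1$-sequence of $\Aro$.

Let $(\PP_\xi)_{\xi\le\om_2}$ be a countable support iteration of posets
$\PP(\dot\LL_\xi)$, where $\dot\LL_\xi$ names a short order on $\om_1$ and
$\LL_0\cong\Aro$. We use the standard facts about countable support
iterations of length $\om_2$ of proper posets of size $\om_1$ over a model
of $GCH$ \cite{Ab,Sh}. The iteration is proper and $\om_2$-cc, $CH$ holds
at all intermediate stages, $2^\om\le\om_2$ at the end, and every subset
of $\om_1$ appears at an intermediate stage.

By bookkeeping, we arrange that every short order on $\om_1$ in the final
model is some $\LL_\xi$. By Lemma \ref{l:adds}, in the final model
$2^\om=\om_2$, and $\Aro$ and all short orders of size $\om_1$ have
$\RR$-special $\tau_k$-partition trees. By Lemma \ref{l:SH}, $\Aro$ is
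still short. So $\Sou$ is still an Aronszajn tree and $\Aro$ is still an
Aronszajn line.

\begin{lemma}\label{l:iter}
Suppose that $M$ contains the iteration and its parameters, that
$u_1,\dots,u_k$ are free over $M$, and that $p\in\PP_{\om_2}\cap M$. Then
some $(M,\PP_{\om_2})$-generic $q\le p$ forces that $u_1,\dots,u_k$ are
free over $M[\dot G]$.
\end{lemma}

\begin{proof}
For $\gamma\in M$, call $q\in\PP_\gamma$ \emph{good} if it is
$(M,\PP_\gamma)$-generic and forces that the $u_i$ are free over
$M[\dot G_\gamma]$. As in the proof that properness is preserved, we
show the following by induction on $\eta$.
\begin{quote}
Let $\gamma\le\eta\le\om_2$ be in $M$, let $q\in\PP_\gamma$ be good, and
let $\dot p$ be a $\PP_\gamma$-name such that $q$ forces
$\dot p\in\PP_\eta\cap M$ and $\dot p\rest\gamma\in\dot G_\gamma$. Then
some good $q'\in\PP_\eta$ with $q'\rest\gamma=q$ forces
$\dot p\in\dot G_\eta$.
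\end{quote}
The lemma is the case $\gamma=0$, $\eta=\om_2$. We may assume
$\gamma<\eta$. If $\eta=\zeta+1$, use the inductive hypothesis to reach
$\zeta$, and then apply Lemma \ref{l:step} to $M[G_\zeta]$ in
$V[G_\zeta]$.

Let $\eta$ be a limit. Choose $\gamma=\gamma_0<\gamma_1<\cdots$ cofinal in
$M\cap\eta$. List the dense open subsets of $\PP_\eta$ in $M$ as $D_n$.
List as $(\dot A_n,w_n)$ all pairs in which $\dot A_n\in M$ is a
$\PP_\eta$-name forced to be an antichain of $\Sou$ and
$w_n\in\{u_1,\dots,u_k\}$. Starting from $q_0=q$ and $\dot p_{-1}=\dot p$,
we construct good conditions $q_n\in\PP_{\gamma_n}$ and
$\PP_{\gamma_n}$-names $\dot p_n$. We require that
$q_{n+1}\rest\gamma_n=q_n$ and that $q_n$ forces the following.
\begin{enumerate}[(i)]
\item $\dot p_n\in D_n\cap M$, $\dot p_n\le\dot p_{n-1}$, and
$\dot p_n\rest\gamma_n\in\dot G_{\gamma_n}$.
\item There are no $r\le\dot p_n$ with
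$r\rest\gamma_n\in\dot G_{\gamma_n}$ and $v\le w_n$ with
$\hgt(v)\ge\delta$ such that $r$ forces $v\in\dot A_n$.
\end{enumerate}

To define $\dot p_n$, work in $V[G_{\gamma_n}]$ with $q_n\in G_{\gamma_n}$,
where $p_{n-1}\rest\gamma_n\in G_{\gamma_n}$. By genericity there is $p'$
satisfying (i). The set
\[
Y=\{s\in\Sou\colon\text{some }r\le p'\text{ with }
r\rest\gamma_n\in G_{\gamma_n}\text{ forces }s\in\dot A_n\}
\]
belongs to $M[G_{\gamma_n}]$. If it contains no node $\le w_n$, put
$p_n=p'$. Otherwise, by freeness, it contains some $s<w_n$ of height less
than $\delta$. By elementarity there is a witness $r$ for $s$ in
$M[G_{\gamma_n}]\cap\PP_\eta=M\cap\PP_\eta$, and we put $p_n=r$. Then (ii)
holds, because $\dot A_n$ is forced to be an antichain. Now obtain
$q_{n+1}$ by applying the inductive hypothesis to $q_n$ and
$\dot p_n\rest\gamma_{n+1}$.

Let $q'=\bigcup_nq_n$, extended trivially to $\eta$. It forces that
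$\dot p_n\rest\gamma_m\in\dot G_{\gamma_m}$ for all $m$, and that the
support of $\dot p_n$ is contained in $M$. Hence it forces
$\dot p_n\in\dot G_\eta$ for every $n$. By (i), $q'$ is generic and forces
$\dot p\in\dot G_\eta$. By (ii), it forces that the $u_i$ are free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:forcing}]
(a) Take $k=1$. In the final model, all short orders of size $\om_1$ are
embeddable by Theorem \ref{t:main}, and countable orders embed into $\QQ$.

Let $p$ be a condition and let $\dot A_n$ $(n\in\om)$ be names for
antichains of $\Sou$. Choose $M$ as in Lemma \ref{l:iter} containing all
of them, and a node $t$ of height $\delta$. As $\Sou$ is Souslin in the
ground model, $t$ is free over $M$. The lemma gives $q\le p$ forcing
$t\notin\bigcup_n\dot A_n$. Thus $\Sou$ is not special in the final model.
By Lemma \ref{l:special}, neither is $\Aro$.

(b) Take $k=2$. If there were a Souslin line in the final model, there
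would be a densely ordered one of size $\om_1$ (see \cite{To}). Being ccc
it would be short, so it would have an $\RR$-special countably branching
partition tree. This contradicts Lemma \ref{l:SH}.

Suppose that $p$ forces $\dot\mu$ to be a gauge on $\Aro$. Choose $M$ as
in Lemma \ref{l:iter} containing $p$ and $\dot\mu$, and a node $t$ of
height $\delta$. The nodes $t\cat0$ and $t\cat1$ are free over $M$. By the
lemma there is a generic $G\ni p$ such that both are free over $M[G]$.

Applying the gauge $\mu\in M[G]$ to the interval $N_t$ and its point $t$,
we find $i<2$ and a rational $a$ with $\mu(N_{t\cat i})<a<\mu(N_t)$. The
set $\{s\colon\mu(N_s)<a\}$ belongs to $M[G]$ and contains $t\cat i$, but
it contains no node $\le t$. This contradicts freeness. So $\Aro$ has no
gauge, and by Theorem \ref{t:main} it is not embeddable.
\end{proof}

\section{Open questions}\label{s:open}

The proof of Theorem \ref{t:forcing} handles orders of size $\om_1$ and
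makes the continuum $\om_2$. Martin's Axiom, by contrast, is compatible
with an arbitrarily large continuum.

\begin{question}
Is statement (a) of Theorem \ref{t:forcing} consistent with
$2^\om>\om_2$?
\end{question}

Every step of our iteration adds reals, so it says nothing about models of
the Continuum Hypothesis.

\begin{question}
Assume $CH$ and that every Aronszajn line is embeddable. Must every
Aronszajn tree be special?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ab} U.~Abraham, Proper forcing, in: \emph{Handbook of Set
Theory}, Springer, 2010, 333--394.

\bibitem{AS1} U.~Abraham and S.~Shelah, Forcing closed unbounded sets,
\emph{J. Symbolic Logic} \textbf{48} (1983), 643--657.

\bibitem{AS2} U.~Abraham and S.~Shelah, A $\Delta^2_2$ well-order of the
reals and incompactness of $L(Q^{MM})$, \emph{Ann. Pure Appl. Logic}
\textbf{59} (1993), 1--32.

\bibitem{BM} J.~Baumgartner, J.~Malitz and W.~Reinhardt, Embedding trees
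in the rationals, \emph{Proc. Nat. Acad. Sci. U.S.A.} \textbf{67} (1970),
1748--1753.

\bibitem{De} K.~J.~Devlin, Note on a theorem of J.~Baumgartner, \emph{J.
Symbolic Logic} \textbf{37} (1972), 255--256.

\bibitem{El} M.~Elekes, Linearly ordered families of Baire 1 functions,
\emph{Real Anal. Exchange} \textbf{27} (2001/02), 49--64.

\bibitem{ES} M.~Elekes and J.~Stepr\=ans, Chains of Baire class 1
functions and various notions of special trees, \emph{Israel J. Math.}
\textbf{151} (2006), 179--187; arXiv:1109.5283.

\bibitem{EV} M.~Elekes and Z.~Vidny\'anszky, Characterization of order
types of pointwise linearly ordered families of Baire class 1 functions,
\emph{Adv. Math.} \textbf{307} (2017), 559--597; arXiv:1410.8362.

\bibitem{HJNR} R.~Haydon, J.~E.~Jayne, I.~Namioka and C.~A.~Rogers,
Continuous functions on totally ordered spaces that are compact in their
order topologies, \emph{J. Funct. Anal.} \textbf{178} (2000), 23--63.

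\bibitem{Ke} A.~S.~Kechris, \emph{Classical Descriptive Set Theory},
Springer, 1995.

\bibitem{Ko} P.~Komj\'ath, Ordered families of Baire-2-functions,
\emph{Real Anal. Exchange} \textbf{15} (1989/90), 442--444.

\bibitem{Kr} J.~Krueger, A forcing axiom for a non-special Aronszajn tree,
\emph{Ann. Pure Appl. Logic} \textbf{171} (2020), 102820.

\bibitem{Kur} K.~Kuratowski, \emph{Topology}, Vol.~I, Academic Press,
1966.

\bibitem{Sc} C.~Schlindwein, How special is your Aronszajn tree?,
arXiv:math/0312445.

\bibitem{Sh} S.~Shelah, \emph{Proper and Improper Forcing}, 2nd ed.,
Springer, 1998.

\bibitem{To} S.~Todor\v{c}evi\'c, Trees and linearly ordered sets, in:
\emph{Handbook of Set-Theoretic Topology}, North-Holland, 1984, 235--293.

\end{thebibliography}

\end{document}
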